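\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{url,hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Heat flow through singularities]{Heat flow through singularities:\\ uniqueness and optimal convergence rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Gao, Haslhofer and Sigal showed that an implicit Euler scheme on time-dependent closed manifolds is bounded in terms of the volume growth alone and converges weakly to the heat flow. We prove that along any super Ricci flow it converges strongly at the optimal rate $\sqrt h$, with a constant that again depends only on the volume growth. The same estimate holds through the singularities of three-dimensional Ricci flow. This is part of a theory for time-dependent Dirichlet spaces: the volume bound alone gives existence but not uniqueness, while an additional scale invariant, one-sided condition on the energies gives uniqueness and sharp rates.
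\end{abstract}
\maketitle

\section{Introduction}

On a fixed metric measure space, the heat flow can be built from the Dirichlet energy by minimizing movements, without any curvature assumption \cite{AGS}. For the study of Ricci flow through singularities one would like an equally robust construction on spaces that change in time.\\

Kopfer-Sturm \cite{KS} developed such a theory for families $(X,d_t,m_t)$ in which $\log d_t$ and $\log m_t$ are uniformly Lipschitz in $t$. It underlies much of the work on synthetic (super) Ricci flows, see e.g.\ \cite{Stu,ELS,Lak}. For Ricci flow, however, this hypothesis amounts to a bound for the Ricci tensor, which fails at every singularity \cite{Ses}.\\

Choi-Gao-Haslhofer-Sigal \cite{CGHS} proposed to assume only that, for some $C_0\geq0$,
\begin{equation}\label{vol}
m_t\leq e^{C_0(t-s)}m_s\qquad\text{for }s\leq t.
\end{equation}
Along a Ricci flow this holds with $C_0=\max\{0,-\min R_{g_0}\}$. Given a smooth family of closed manifolds $(M,g_t)_{t\in[0,T]}$ and a step size $h$, they put $u^h(t)=u_0$ for $t\leq0$ and let $u^h(t)$ minimize
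\begin{equation}\label{scheme}
v\mapsto\int_M\Big(|\nabla v|_{g_t}^2+\frac1h\big(v-u^h(t-h)\big)^2\Big)\,dm_t
\end{equation}
for $t>0$. Their main theorem bounds $u^h$ in $L^\infty L^2\cap L^2H^1$ in terms of $C_0$, and shows that $u^h$ converges weakly to the solution of $\partial_tu=\Delta_{g_t}u$. The passage to the limit uses the smoothness of the family and gives no rate. Singular spaces are left for future work.\\

In this paper we make the convergence itself effective, and we carry it through singularities. Our first result concerns the setting of \cite{CGHS}.

\begin{theorem}[effective convergence]\label{thm_smooth}
Let $(M,g_t)_{t\in[0,T]}$ be a smooth family of closed Riemannian manifolds satisfying \eqref{vol} and $\partial_tg+2\mathrm{Rc}\geq-2Kg$, where $K\geq0$. Let $u$ be the heat flow of $u_0\in H^1(M,g_0)$. Then for $0<h\leq T$ we have
\begin{equation}\label{smooth1}
\int_M|\nabla u^h(t)|^2\,dm_t\leq e^{(C_0+2K)t}\int_M|\nabla u_0|^2\,dm_0
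\end{equation}
and
\begin{equation}\label{smooth2}
\sup_{t\in[0,T]}\int_M(u^h-u)^2\,dm_t+\int_0^T\!\!\int_M|\nabla(u^h-u)|^2\,dm_t\,dt\leq Ce^{C_0T}h\int_M|\nabla u_0|^2\,dm_0,
\end{equation}
where $C$ depends only on $KT$.
\end{theorem}

Every smooth family satisfies the hypothesis for some $K$. For Ricci flows and super Ricci flows we have $K=0$, so $C$ is a numerical constant, independent even of the dimension.\\

We now turn to singular spaces. An \emph{evolving Dirichlet space} $(X,m_t,\E_t)_{t\in[0,T]}$ consists of $\sigma$-finite measures $m_t$ satisfying \eqref{vol}, with $L^2(m_0)$ separable, and of symmetric Dirichlet forms $\E_t$ on $L^2(m_t)$, with generators $\Delta_t$. We extend $\E_t$ by $+\infty$ outside its domain, write $\|\cdot\|_t$ for the norm of $L^2(m_t)$, and require that
\[
\E_t^\lambda(w):=\min_v\big\{\E_t(v)+\lambda^{-1}\|v-w\|_t^2\big\}
\]
is measurable in $t$ for all $\lambda>0$ and $w\in L^2(m_0)$. Quadratic Cheeger energies are the main example. The form domains may vary, and parts of the space may disappear. The scheme \eqref{scheme} becomes $u^h(t)=(1-h\Delta_t)^{-1}u^h(t-h)$. Multiplying $m_t$ and $\E_t$ by $e^{-C_0t}$ changes neither $\Delta_t$ nor $u^h$, so \emph{for evolving Dirichlet spaces we always normalize to $C_0=0$}.

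Let $\mathcal V$ be the Hilbert space of all $v$ with $\int_0^T(\|v\|_t^2+\E_t(v))\,dt<\infty$, and set
\[
\tn{v}^2:=\sup_{t\in[0,T]}\|v(t)\|_t^2+\int_0^T\E_t(v(t))\,dt.
\]
A curve $\varphi(t)\in L^2(m_t)$ is \emph{regular} if there is $\dot\varphi\in L^2(dm_t\,dt)$ such that $\varphi(t)=\varphi(0)+\int_0^t\dot\varphi\,ds$ in $L^2(m_t)$ for all $t$. We call $u\in\mathcal V$ a \emph{variational solution} with initial condition $u_0$ if for every regular $\varphi\in\mathcal V$ and almost every $t$,
\begin{equation}\label{varsol}
\|u(t)-\varphi(t)\|_t^2+2\int_0^t\big(\E_s(u,u-\varphi)+\la\dot\varphi,u-\varphi\ra_s\big)\,ds\leq\|u_0-\varphi(0)\|_0^2.
\end{equation}
No derivative of $m_t$ appears here. Regular solutions of $\dot u=\Delta_tu$ are variational solutions, see \eqref{chain}.

For $\theta>0$ and $L\geq0$ we consider the condition
\begin{equation}\label{cond}\tag{$\mathrm E_{\theta,L}$}
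\E_t^{2\theta(t-s)}(w)\leq e^{L(t-s)}\E_s(w)\qquad\text{for all }s<t\text{ and }w\in D(\E_s).
\end{equation}
For a fixed measure and $L=0$ it says that $(-\Delta_t)^{-1}+2\theta t$ is nondecreasing in $t$. Under the assumptions of \cite{KS} it holds for every $\theta>0$ and some $L$, as one sees from the competitor $v=w$.

\begin{theorem}[existence, uniqueness and rates]\label{thm_main}
Let $(X,m_t,\E_t)$ be an evolving Dirichlet space, and let $u_0\in L^2(m_0)$.
\begin{enumerate}
\item[(i)] We have $\|u^h(t)\|_t\leq\|u_0\|_0$ and $2\int_0^T\E_t(u^h)\,dt\leq\|u_0\|_0^2$, and $0\leq u_0\leq1$ implies $0\leq u^h\leq1$. Every sequence $h_i\to0$ has a subsequence along which $u^{h_i}$ converges weakly in $\mathcal V$ to a variational solution.
\item[(ii)] If \eqref{cond} holds for some $\theta$ and $L$, then the variational solution $u$ is unique, and it has a representative with $\tn{u^h-u}\to0$. The solution operators $P_{t,s}:L^2(m_s)\to L^2(m_t)$ are sub-Markovian contractions with $P_{t,s}P_{s,r}=P_{t,r}$. Moreover, with $\alpha=\min\{1,1/\theta\}$ and $0<h\leq T$,
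\begin{align}
\|(-\Delta_t)^{\alpha/2}u^h(t)\|_t^2&\leq e^{Lt}\,\|(-\Delta_0)^{\alpha/2}u_0\|_0^2,\label{main1}\\
\tn{u^h-u}^2&\leq C(\alpha,LT)\,h^\alpha\,\|(-\Delta_0)^{\alpha/2}u_0\|_0^2.\label{main2}
\end{align}
\end{enumerate}
\end{theorem}

Condition \eqref{cond} compares two time slices and makes no reference to a heat flow. Nevertheless, for $\theta<1$ it is equivalent to the spatially integrated form of the Bochner inequality $(\partial_t-\Delta)|\nabla u|^2\leq-\frac2N(\Delta u)^2+L|\nabla u|^2$ of $N$-dimensional super Ricci flows.

\begin{theorem}[Bochner characterization]\label{thm_bochner}
For an evolving Dirichlet space and $1<N<\infty$, the following are equivalent.
\begin{enumerate}
\item[(a)] Condition \eqref{cond} holds with $\theta=1-1/N$.
\item[(b)] For every $s$ and every $w\in D(\E_s)$ there is a regular curve $u$ on $[s,T]$ with $u(s)=w$ and $\dot u=\Delta_tu$ for almost every $t$, such that for all $t\geq s$,
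\begin{equation}\label{bochner}
e^{-Lt}\E_t(u(t))+\frac2N\int_s^te^{-Lr}\|\Delta_ru\|_r^2\,dr\leq e^{-Ls}\E_s(w).
\end{equation}
\end{enumerate}
\end{theorem}

Thus the optimal rate holds whenever \eqref{vol} and (b) hold, however singular the space is. In particular, we obtain the following.

\begin{corollary}[Ricci flow through singularities]\label{cor_KL}
Let $\M$ be a singular Ricci flow in the sense of Kleiner-Lott \cite{KL}, with time slices identified along worldlines, and let $C_0=\max\{0,-\min R_{g_0}\}$. Then $\M_{\leq T}$ is an evolving Dirichlet space satisfying $(\mathrm E_{2/3,0})$. Hence the heat equation has a unique variational solution, and \eqref{smooth1} and \eqref{smooth2} hold with $K=0$ on every interval $[0,T]$, with integrals taken over the slices $\M_t$.
\end{corollary}

Finally, the rates cannot be improved, and the volume bound by itself gives neither uniqueness nor convergence.

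\begin{theorem}[sharpness]\label{thm_sharp}\leavevmode
\begin{enumerate}
\item[(i)] The factor $h$ in \eqref{smooth2} cannot be replaced by $o(h)$. For every $\theta\geq1$, the factor $h^\alpha$ in \eqref{main2} cannot be replaced by $o(h^\alpha)$, even for smooth families of flat tori.
\item[(ii)] There are metrics $(g_t)_{t\in[0,1]}$ on $\mathrm{SO}(3)$, with a fixed volume form and smooth for $t\neq\frac12$, and a smooth function $u_0$, such that $u^h$ does not converge weakly and the variational solution is not unique. Moreover, for smooth families there is no rate of convergence that depends only on $C_0$, $T$ and $(M,g_0,u_0)$.
\end{enumerate}
\end{theorem}

Let us place these results in context. For uniformly equivalent forms on a fixed domain, uniqueness requires no regularity in time \cite{Lio}, so \eqref{cond} is not necessary for uniqueness; see \cite{Die} for maximal regularity in that setting. For variable domains in a fixed Hilbert space, there is a long tradition of conditions on the time derivative of the resolvent \cite{KT} and of comparisons between the energies at two times \cite{AD,Ken}, including error estimates for minimizing movements \cite{GS,Sav}. Condition \eqref{cond} belongs to this tradition. Its particular feature is that the competitor may move by the parabolic amount $\sqrt{t-s}$. This makes $(\mathrm E_{\theta,0})$ scale invariant, and it is the reason why the value of $\theta$ enters the rate. In the static case optimal rates are classical \cite{Rul,NSV}, and our use of a residual follows \cite{NSV}. Formulations like \eqref{varsol}, and the midpoint argument for uniqueness, come from the theory of variational inequalities \cite{Bre}, see also \cite{BDSS}. On singular Ricci flows, a heat kernel and gradient estimates are known \cite{Lai,Bam,CH,Li}. The new content of Corollary \ref{cor_KL} is the convergence of the scheme, its rate, and uniqueness in the class \eqref{varsol}.\\

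The proof is organized as follows. In Section \ref{sec_lift} we add one variable to $X$, which turns the decreasing measures into a fixed one. In Section \ref{sec_disc} we find monotone quantities for the scheme. In Section \ref{sec_int} we use their dissipation to compare the scheme with a Yosida approximation. This is the heart of the paper, and it includes the endpoint $\theta=1$ that gives dimension-free constants. In Section \ref{sec_lim} we pass to the limit and prove uniqueness. Section \ref{sec_ricci} treats super Ricci flows, and Section \ref{sec_ex} contains the examples.

\section{Fixing the Hilbert space}\label{sec_lift}

Let $\rho_t=dm_t/dm_0\leq1$, and set
\[
H=L^2\big(X\times(0,1),m_0\otimes d\sigma\big),\qquad\Omega_t=\{(x,\sigma):\sigma<\rho_t(x)\}.
\]
Up to null sets, $\Omega_t$ decreases in $t$. The map $I_tv=v(x)1_{\Omega_t}$ is an isometry from $L^2(m_t)$ into $H$. Its adjoint $\pi_t$ averages over $\sigma\in(0,\rho_t(x))$. Let $H_t$ be the space of all $w\in H$ that are independent of $\sigma$ on $\Omega_t$. Then
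\begin{equation}\label{nest}
H_s\subseteq H_t,\qquad\pi_tw=\pi_sw\quad m_t\text{-a.e.}\qquad(s\leq t,\ w\in H_s).
\end{equation}
Define $a_t(w)=\E_t(\pi_tw)$ for $w\in H_t$, and $a_t(w)=\infty$ otherwise. With respect to $H=I_tL^2(m_t)\oplus H_t^\perp\oplus L^2(\Omega_t^c)$ we have $a_t=\E_t\oplus\infty\oplus0$. Accordingly, put $G_t=(-\Delta_t)^{-1}\oplus0\oplus\infty$. We use this symbol only through the spectral calculus on $[0,\infty]$, with spectral variable $x$. Thus $a_t$ is the form associated with $1/x$. For $\lambda>0$ let
\[
B_t^\lambda=(G_t+\lambda)^{-1},\qquad J_t^\lambda=1-\lambda B_t^\lambda,\qquad a_t^\lambda(w)=\la B_t^\lambda w,w\ra.
\]
The spectral theorem gives $0\leq B_t^\lambda\leq1/\lambda$, the monotone convergence $a_t^\lambda\uparrow a_t$ as $\lambda\downarrow0$, and
\begin{equation}\label{res}
B_t^\lambda-B_t^\mu=(\mu-\lambda)B_t^\mu B_t^\lambda,\qquad a_t^\lambda(w)=\min_v\big\{a_t(v)+\lambda^{-1}\|v-w\|^2\big\}.
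\end{equation}
The minimum is attained at $J_t^\lambda w$. Replacing $a_t$ by $a_t^\mu$ inside the minimum produces $a_t^{\lambda+\mu}$. By construction,
\begin{equation}\label{proj}
\pi_tJ_t^\lambda=(1-\lambda\Delta_t)^{-1}\pi_t,\qquad a_t^\lambda(w)=\E_t^\lambda(\pi_tw)+\lambda^{-1}\operatorname{dist}(w,H_t)^2.
\end{equation}
If $w$ is bounded and supported over a set of finite measure, then $t\mapsto\pi_tw$, extended by zero, is a measurable curve in $L^2(m_0)$. Hence \eqref{proj}, density and polarization show that $t\mapsto B_t^\lambda$ is strongly measurable.

For $t<0$ we use the data at time $0$. Set $w_0=I_0u_0$, and define the lifted scheme by
\[
w^h(t)=w_0\quad(t\leq0),\qquad w^h(t)=J_t^hw^h(t-h)\quad(t>0).
\]
Then $w^h(t)\in H_t$ and $\pi_tw^h(t)=u^h(t)$. By \eqref{nest} and \eqref{proj}, condition \eqref{cond} implies $a_t^{2\theta(t-s)}\leq e^{L(t-s)}a_s$. Inserting this in \eqref{res} gives the operator inequality
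\begin{equation}\label{mono}
B_t^{\lambda+2\theta(t-s)}\leq e^{L(t-s)}B_s^\lambda\qquad(\lambda>0,\ -\infty<s\leq t\leq T).
\end{equation}

Curves can be lifted as well. If $\varphi$ is regular on $[s,T]$, then $\phi(t)=I_s\varphi(s)+\int_s^tI_r\dot\varphi\,dr$ lies in $H^1([s,T];H)$, and it satisfies $\phi(t)\in H_t$ and $\pi_t\phi(t)=\varphi(t)$. Differentiating $\|\phi\|^2$ yields
\begin{equation}\label{chain}
\|\varphi(t)\|_t^2\leq\|\varphi(s)\|_s^2+2\int_s^t\la\dot\varphi,\varphi\ra_r\,dr.
\end{equation}
Applied to differences, this shows that regular solutions of $\dot u=\Delta_tu$ are unique and satisfy \eqref{varsol}. Conversely, let $\phi\in H^1([s,T];H)$ with $\phi(t)\in H_t$ for all $t$. Taking difference quotients from the left, we get $\dot\phi(t)\in H_t$ for almost every $t$. So by \eqref{nest}, the curve $\pi_t\phi(t)$ is regular with derivative $\pi_t\dot\phi(t)$.

\section{Time discretization}\label{sec_disc}

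In this section and the next we assume \eqref{cond}. Since the condition weakens as $\theta$ grows, we may take $\theta\geq1$ and $\alpha=1/\theta$. Let $0<h\leq T$, and write $\lesssim$ for inequalities up to a constant that depends only on $\theta$ and $LT$. We assume that
\[
E:=\|(-\Delta_0)^{\alpha/2}u_0\|_0^2<\infty,\qquad\text{and put}\qquad E_h:=h^{\alpha-1}E.
\]
Fix $t_0\in(-h,0]$, and let $t_k=t_0+kh$ for $0\leq k\leq\ell$, where $t_\ell\leq T$. Then $\ell h\leq2T$. A subscript $k$ stands for the time $t_k$, and sums run over $1\leq k\leq\ell$. We set
\[
w_k=w^h(t_k),\qquad p_k=\frac{w_{k-1}-w_k}{h}=B_k^hw_{k-1},\qquad S_k^\lambda=e^{Lh}B_{k-1}^\lambda-B_k^{\lambda+2\theta h}.
\]
By \eqref{mono} we have $S_k^\lambda\geq0$.

\begin{proposition}[dissipation estimates]\label{prop_disc}
The estimate \eqref{main1} holds. Moreover, for every $\lambda\geq h$,
\begin{equation}\label{diss}
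\max_{0\leq k\leq\ell}a_k^h(w_k)+\sum_k\Big(h^2a_k^h(p_k)+\la S_k^\lambda w_{k-1},w_{k-1}\ra+h^2a_{k-1}^h(p_k)\Big)\lesssim E_h.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} For $\mu>0$ let $\Phi_k=\la(B_k^\mu)^\alpha w_k,w_k\ra$, so that $\Phi_0\leq E$. By \eqref{mono} and the operator monotonicity of $y\mapsto y^\alpha$,
\[
\la(B_k^{\mu+2\theta h})^\alpha w_{k-1},w_{k-1}\ra\leq e^{Lh}\Phi_{k-1}.
\]
For $k=1$, the factor $e^{Lh}$ can be replaced by $e^{Lt_1}$. Since $\alpha\theta=1$, Bernoulli's inequality gives $(1+\frac{2\theta h}{x+\mu})^\alpha\leq1+\frac{2h}{x+\mu}$. Therefore
\[
\frac1{(x+\mu+2\theta h)^\alpha}-\frac{x^2}{(x+h)^2(x+\mu)^\alpha}\geq\frac{h\,(2\mu x+hx+h\mu)}{(x+\mu)^\alpha(x+\mu+2h)(x+h)^2}.
\]
We apply this to $w_{k-1}$, recalling that $w_k$ and $p_k$ arise from $w_{k-1}$ through the multipliers $x/(x+h)$ and $1/(x+h)$. The right hand side is nonnegative, so $\Phi_k\leq e^{Lt_k}E$ for $k\geq1$. Letting $\mu\to0$ proves \eqref{main1}.

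If $\mu\geq h$, then $2\mu x+hx+h\mu\geq\mu(x+h)$ and $x+\mu+2h\leq3(x+\mu)$. Summing with the weights $e^{-Lkh}$, we obtain
\begin{equation}\label{lyap}
\max_k\Phi_k+h\mu\sum_k\Big\la\frac{G_k+h}{(G_k+\mu)^{1+\alpha}}\,p_k,p_k\Big\ra\lesssim E\qquad(\mu\geq h).
\end{equation}
Since $B_k^h\leq h^{\alpha-1}(B_k^h)^\alpha$, the case $\mu=h$ bounds the first two terms in \eqref{diss}.

\emph{Step 2.} We claim that
\begin{equation}\label{psum}
(\theta-1)\,h\sum_k\|p_k\|^2\lesssim E_h.
\end{equation}
This is trivial for $\theta=1$. If $\theta>1$, multiply \eqref{lyap} by $\mu^{\alpha-2}$ and integrate over $\mu\geq h$. On the right we get $E_h/(1-\alpha)=\theta E_h/(\theta-1)$. On the left, for $x<\infty$ and $y=x+h$, we use
\[
\int_h^\infty\frac{\mu^{\alpha-1}y}{(x+\mu)^{1+\alpha}}\,d\mu\geq\int_y^{2y}\frac{(2y)^{\alpha-1}y}{(3y)^{1+\alpha}}\,d\mu\geq\frac1{18}.
\]
As $p_k$ has no spectral mass at $x=\infty$, the claim follows.

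Next, since $x^2(x+\lambda+2\theta h)-(x+h)^2(x+\lambda)\leq2(\theta-1)hx^2$, we have
\[
\frac{x^2}{(x+h)^2(x+\lambda)}-\frac1{x+\lambda+2\theta h}\leq\frac{2(\theta-1)h}{(x+h)^2}.
\]
Applied to $w_{k-1}$, this says that
\[
a_k^\lambda(w_k)+\la S_k^\lambda w_{k-1},w_{k-1}\ra\leq e^{Lh}a_{k-1}^\lambda(w_{k-1})+2(\theta-1)h\|p_k\|^2.
\]
Summing with weights again, and using \eqref{psum} and $a_0^\lambda(w_0)\leq E_h$, we get the bound for the third term in \eqref{diss}.

\emph{Step 3.} By \eqref{res},
\[
p_k=e^{Lh}B_{k-1}^hw_{k-1}-S_k^hw_{k-1}+2\theta hB_k^{(1+2\theta)h}p_k.
\]
We evaluate $h^2a_{k-1}^h$ on each summand. For $k\geq2$ we have $B_{k-1}^hw_{k-1}=J_{k-1}^hp_{k-1}$, so the first summand contributes $\lesssim h^2a_{k-1}^h(p_{k-1})$. For $k=1$ it contributes $\lesssim a_0^h(w_0)$. For the other two we use $h^2a_{k-1}^h(y)\leq h\|y\|^2$. Since $0\leq S_k^h\leq e^{Lh}/h$, they contribute $\lesssim\la S_k^hw_{k-1},w_{k-1}\ra$ and $\lesssim h^2a_k^h(p_k)$, respectively. The sums of all these quantities were estimated above. This completes the proof.
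\end{proof}

\section{Interpolation}\label{sec_int}

Let $v^\lambda:[0,T]\to H$ solve the linear ordinary differential equation
\[
\dot v^\lambda=-B_t^\lambda v^\lambda,\qquad v^\lambda(0)=w_0.
\]
Its coefficient is bounded and strongly measurable, and its solution operators are contractions. We show that the piecewise linear interpolation of the $w_k$ almost solves this equation when $\lambda$ is comparable to $h$.

\begin{proposition}[comparison with the Yosida flow]\label{prop_comp}
Suppose that $(2\theta+1)h\leq\lambda\leq2(2\theta+1)h$ and $\lambda+2\theta h\leq\mu\leq2(4\theta+1)h$. Then
\begin{equation}\label{comp}
\sup_{t\in[0,T]}\|w^h-v^\lambda\|^2+\int_0^T\Big(a_t^\mu(w^h-v^\lambda)+a_t\big((1-J_t^\mu)w^h\big)\Big)\,dt\lesssim h^\alpha E.
\end{equation}
\end{proposition}

\begin{proof}
Fix a grid as in Section \ref{sec_disc}. For $t=t_{k-1}+\tau$ with $0\leq\tau\leq h$, let $W(t)=w_{k-1}-\tau p_k$ and $B=B_t^\lambda$. On $[0,t_\ell]$, the difference $e=W-v^\lambda$ solves
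\begin{equation}\label{erreq}
\dot e+Be=f,\qquad f:=BW-p_k.
\end{equation}
Let $\|f\|_*$ be the least constant such that $\la f,y\ra\leq\|f\|_*\,a_t^\lambda(y)^{1/2}$ for all $y\in H$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
0\leq S\leq cB\quad\Longrightarrow\quad\|Sz\|_*^2\leq c\,\la Sz,z\ra.
\end{equation}
Put $\lambda_-=\lambda-2\theta\tau\geq h$, $\lambda_+=\lambda_-+2\theta h$ and $\gamma=e^{-L(h-\tau)}$. By \eqref{mono} we have $\gamma B_k^{\lambda_+}\leq B\leq e^{L\tau}B_{k-1}^{\lambda_-}$. In particular, $B-\gamma B_k^{\lambda_+}$ is nonnegative and bounded above by both $B$ and $S_k^{\lambda_-}$. Using \eqref{res}, we decompose
\[
f=(B-\gamma B_k^{\lambda_+})w_{k-1}+B_k^{\lambda_+}\big[(\gamma-1)w_{k-1}-(\lambda_+-h)p_k\big]-\tau Bp_k.
\]
Applying \eqref{CS} to each of the three terms gives
\[
\|f\|_*^2\lesssim\la S_k^{\lambda_-}w_{k-1},w_{k-1}\ra+(Lh)^2a_{k-1}^h(w_{k-1})+h^2a_k^h(p_k)+h^2a_{k-1}^h(p_k).
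\]
For fixed $\tau$, the number $\lambda_-$ does not depend on $k$, and $\ell(Lh)^2\leq2(LT)^2$. So by Proposition \ref{prop_disc}, the sum over $k$ of the right hand side is $\lesssim E_h$. Integrating in $\tau$ we find $\int_0^{t_\ell}\|f\|_*^2\,dt\lesssim hE_h$. Also,
\[
\|e(0)\|^2\leq h^2\|p_1\|^2\leq h\,a_1^h(w_0)\leq(1+2\theta)h\,a_1^{(1+2\theta)h}(w_0)\lesssim hE_h.
\]
Since \eqref{erreq} implies $\frac d{dt}\|e\|^2+a_t^\lambda(e)\leq\|f\|_*^2$, we conclude that
\begin{equation}\label{eest}
\sup_{[0,t_\ell]}\|e\|^2+\int_0^{t_\ell}\big(a_t^\lambda(e)+\|f\|_*^2\big)\,dt\lesssim hE_h=h^\alpha E.
\end{equation}

We now return to the grid points. From \eqref{erreq} and $B\leq1/h$ we get $h\|\dot e\|^2\leq2a_t^\lambda(e)+2\|f\|_*^2$. For $k\geq2$ and $t\in[t_{k-1},t_k]$, we have $a_k^\mu\leq e^{Lh}a_t^\lambda$ by \eqref{mono}, and $B_k^\mu\leq1/h$. Hence
\[
a_k^\mu(e(t_k))\leq2e^{Lh}a_t^\lambda(e(t))+2\int_{t_{k-1}}^{t_k}\|\dot e\|^2\,ds.
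\]
For $k=1$ we simply use $h\,a_1^\mu(e(t_1))\leq\|e(t_1)\|^2$. Integrating in $t$, summing, and using \eqref{eest}, we obtain $h\sum_ka_k^\mu(e(t_k))\lesssim h^\alpha E$.

Finally, since $x/(x+\mu)^2\leq1/(x+h)$, we have $a_k((1-J_k^\mu)w_k)\leq\mu^2a_k^h(p_k)$. Thus \eqref{diss} gives $h\sum_ka_k((1-J_k^\mu)w_k)\lesssim h^\alpha E$.

Every $t\in(0,T]$ lies on exactly one of our grids, and there $e(t)=w^h(t)-v^\lambda(t)$. Taking $\ell$ maximal and averaging the two sums over $t_0\in(-h,0]$ proves \eqref{comp}.
\end{proof}

\begin{corollary}[Cauchy estimate]\label{cor_cauchy}
For all $0<h'\leq h\leq T$ we have
\[
\sup_{t\in[0,T]}\|w^h-w^{h'}\|^2+\int_0^Ta_t(w^h-w^{h'})\,dt\lesssim h^\alpha E.
\]
\end{corollary}

\begin{proof}
Suppose first that $h'\geq h/2$. Then $\lambda=(2\theta+1)h$ and $\mu=(4\theta+1)h$ are admissible in Proposition \ref{prop_comp} for both step sizes. Since $a_t(J_t^\mu y)\leq a_t^\mu(y)$, we have
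\[
\tfrac13a_t(w^h-w^{h'})\leq a_t^\mu(w^h-w^{h'})+a_t\big((1-J_t^\mu)w^h\big)+a_t\big((1-J_t^\mu)w^{h'}\big).
\]
So the claim follows by comparing both schemes with the same $v^\lambda$. In general, we pass from $h$ to $h'$ through $h/2,h/4,\ldots$ and sum the geometric series $\sum_j(2^{-j}h)^{\alpha/2}$.
\end{proof}

\section{Passing to limits}\label{sec_lim}

We begin with the part of the argument that uses only the volume bound.

\begin{proposition}[limits are variational solutions]\label{prop_exist}
Theorem \ref{thm_main}(i) holds.
\end{proposition}

\begin{proof}
The resolvents $(1-h\Delta_t)^{-1}$ are sub-Markovian contractions and the measures decrease. This gives the $L^2$-bound and the maximum principle.

Let $\varphi\in\mathcal V$ be regular, and extend it by $\varphi(0)$ to negative times. Put $\psi^h(t)=(\varphi(t)-\varphi(t-h))/h$ and $e=u^h-\varphi$. We test the Euler-Lagrange equation of $u^h(t)$ with $e(t)$, and use
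\[
2\la e(t)-e(t-h),e(t)\ra_t\geq\|e(t)\|_t^2-\|e(t-h)\|_{t-h}^2.
\]
After integration in time this gives
\begin{equation}\label{discvar}
\frac1h\int_{t-h}^t\|e\|_s^2\,ds+2\int_0^t\big(\E_s(u^h,e)+\la\psi^h,e\ra_s\big)\,ds\leq\|u_0-\varphi(0)\|_0^2.
\end{equation}
The choice $\varphi=0$ yields the energy bound. Hence a subsequence $u^{h_i}$ converges weakly in $\mathcal V$ to some $u$. Moreover $\psi^h\to\dot\varphi$ strongly in $L^2(dm_t\,dt)$, because the difference quotients of the lifted curve converge in $L^2([0,T];H)$.

Now integrate \eqref{discvar} against a nonnegative $\eta\in C_c((0,T))$. For small $h$ the first term becomes $\int\eta_h(s)\|e\|_s^2\,ds$, where $\eta_h\to\eta$ uniformly. The terms that are quadratic in $u^h$ are convex and continuous on $\mathcal V$, hence weakly lower semicontinuous, and the remaining terms converge. Since $\eta$ is arbitrary, $u$ satisfies \eqref{varsol}.
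\end{proof}

Uniqueness requires a supply of regular curves. We get them by running the diffusion at a speed larger than $\theta$. In the next proposition $\theta>0$ is arbitrary.

\begin{proposition}[regular curves]\label{prop_reg}
Assume \eqref{cond}, and let $\kappa>\theta$ and $\nu\geq0$. Let $z\in L^2([0,T];H)$ and $\phi_0\in H$ satisfy $\int_0^Ta_t(z)\,dt<\infty$ and $a_0(\phi_0)<\infty$. Then there are $\phi\in H^1([0,T];H)$ and $q\in L^2([0,T];H)$ with $\phi(0)=\phi_0$, such that
\[
\dot\phi+\kappa q=\nu(z-\phi),\qquad\pi_tq=-\Delta_t\pi_t\phi
\]
for almost every $t$, and such that for all $t$,
\begin{equation}\label{reg}
e^{-Lt}a_t(\phi(t))+\int_0^te^{-Ls}\big(2(\kappa-\theta)\|q\|^2+\nu a_s(\phi)\big)\,ds\leq a_0(\phi_0)+\nu\int_0^te^{-Ls}a_s(z)\,ds.
\end{equation}
\end{proposition}

\begin{proof}
Solve $\dot\phi_\lambda+\kappa q_\lambda=\nu(z-\phi_\lambda)$, where $q_\lambda=B_t^\lambda\phi_\lambda$ and $\phi_\lambda(0)=\phi_0$. Let $F(t)=e^{-Lt}a_t^\lambda(\phi_\lambda(t))$. By \eqref{mono},
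\[
F(t)\leq e^{-Ls}a_s^{\lambda-2\theta(t-s)}(\phi_\lambda(t))\qquad\text{for }0\leq t-s\leq\lambda/(4\theta),
\]
with equality at $t=s$. Since $\partial_\lambda B_s^\lambda=-(B_s^\lambda)^2$, this has two consequences. First, $F(t)-F(s)\leq C_\lambda\int_s^t(1+\|\dot\phi_\lambda\|)$, so $F$ is the sum of a nonincreasing and an absolutely continuous function. Second, for almost every $s$,
\[
e^{Ls}F'(s)\leq2\theta\|q_\lambda\|^2+2\la q_\lambda,\dot\phi_\lambda\ra\leq-2(\kappa-\theta)\|q_\lambda\|^2+\nu\big(a_s(z)-a_s^\lambda(\phi_\lambda)\big).
\]
Integrating, we get \eqref{reg} for $\phi_\lambda$ and $q_\lambda$, with $a^\lambda$ in place of $a$ on the left hand side.

Along a sequence $\lambda\to0$ we thus have $q_\lambda\rightharpoonup q$ in $L^2$ and $\phi_\lambda\rightharpoonup\phi$ in $H^1$. In particular, $\phi_\lambda(t)\rightharpoonup\phi(t)$ for every $t$. Since $a_t^\lambda\geq a_t^\mu$ for $\lambda\leq\mu$, it follows that $\liminf a_t^\lambda(\phi_\lambda(t))\geq a_t(\phi(t))$. Now \eqref{reg} follows from Fatou's lemma.

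Finally, \eqref{res} gives $q_\lambda=B_t^1(\phi_\lambda+(1-\lambda)q_\lambda)$. In the limit we obtain $q=B_t^1(\phi+q)$, that is, $\phi=J_t^1(\phi+q)$. By \eqref{proj} this implies $\pi_tq=-\Delta_t\pi_t\phi$.
\end{proof}

\begin{proposition}[uniqueness]\label{prop_unique}
Under \eqref{cond}, two variational solutions $u_1,u_2$ with the same initial condition $u_0$ agree for almost every $t$.
\end{proposition}

\begin{proof}
Let $\bar u=(u_1+u_2)/2$ and $\varphi_0\in D(\E_0)$. We apply Proposition \ref{prop_reg} with $z=I_t\bar u$, $\phi_0=I_0\varphi_0$ and $\kappa=\theta+1$, and let $\nu\to\infty$. By \eqref{reg}, the quantity $\nu^{-1}\int_0^T\|q\|^2$ stays bounded, so $q/\nu\to0$ in $L^2$. The formula
\[
\phi(t)=e^{-\nu t}\phi_0+\int_0^t\nu e^{-\nu(t-s)}\big(z-\kappa q/\nu\big)(s)\,ds
\]
then shows that $\phi\to z$ in $L^2([0,T];H)$. Dividing \eqref{reg} by $\nu$ and using lower semicontinuity, we infer that
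\[
\nu^{-1}\int_0^T\|q\|^2\,ds\to0,\qquad\int_0^Te^{-Ls}a_s(\phi)\,ds\to\int_0^Te^{-Ls}a_s(z)\,ds.
\]
Hence the regular curves $\varphi=\pi_t\phi$ converge to $\bar u$ strongly in $\mathcal V$. They also satisfy
\[
\la\dot\varphi,\bar u-\varphi\ra_t=\la\dot\phi,1_{\Omega_t}(z-\phi)\ra=\nu^{-1}\la1_{\Omega_t}\dot\phi,\dot\phi+\kappa q\ra\geq-\frac{\kappa^2}{4\nu}\|q\|^2.
\]
Add the inequalities \eqref{varsol} for $u_1$ and $u_2$, and let $\nu\to\infty$ along a sequence. Since $\sum_i\E_s(u_i,u_i-\bar u)=\frac12\E_s(u_1-u_2)\geq0$, we get
\[
\tfrac12\|u_1(t)-u_2(t)\|_t^2\leq2\|u_0-\varphi_0\|_0^2
\]
for almost every $t$. As $D(\E_0)$ is dense in $L^2(m_0)$, the assertion follows.
\end{proof}

We can now assemble the general theorem.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Part (i) is Proposition \ref{prop_exist}, uniqueness is Proposition \ref{prop_unique}, and \eqref{main1} is contained in Proposition \ref{prop_disc}. If $E<\infty$, then Corollary \ref{cor_cauchy} shows that $u^h$ converges with respect to $\tn{\cdot}$, at the rate \eqref{main2}. By part (i), the limit is the variational solution. Such initial conditions are dense, and the scheme is linear with $\tn{u^h}^2\leq\frac32\|u_0\|_0^2$. Thus the convergence extends to all $u_0\in L^2(m_0)$.

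The same construction, started at time $s$, defines the sub-Markovian contractions $P_{t,s}$. To check the composition law, let $V_{t,s}^\lambda$ be the solution operators of $\dot v=-B_t^\lambda v$. They are contractions, they satisfy the composition law, and they fix $L^2(\Omega_s^c)$ pointwise. By Proposition \ref{prop_comp} and density, they converge strongly on $H_s$ as $\lambda\to0$. The limit $V_{t,s}$ maps $H_s$ into $H_t$ and satisfies $\pi_tV_{t,s}=P_{t,s}\pi_s$. Hence $V_{t,s}V_{s,r}=V_{t,r}$ on $H_r$, and therefore $P_{t,s}P_{s,r}=P_{t,r}$.
\end{proof}

\section{Super Ricci flows}\label{sec_ricci}

\begin{proof}[Proof of Theorem \ref{thm_bochner}]
To see that (a) implies (b), apply Proposition \ref{prop_reg} on $[s,T]$ with $\kappa=1$ and $\nu=0$, and put $u=\pi_t\phi$.

Now assume (b), and let $\theta=1-1/N$. By \eqref{chain} the solution in (b) is unique, so it has the form $P_{t,s}w$ with $P_{t,s}$ linear. By \eqref{bochner} and the Cauchy-Schwarz inequality,
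\begin{equation}\label{rough}
\E_t(P_{t,s}w)+\frac2{N(t-s)}\|P_{t,s}w-w\|_t^2\leq e^{L(t-s)}\E_s(w).
\end{equation}
Thus $(\mathrm E_{N/4,L})$ holds, and it remains to improve the constant.

Fix $s_0$, $w\in D(\E_{s_0})$ and $\lambda_0>0$. For $t\geq s_0$ set
\[
\lambda(t)=\lambda_0+2\theta(t-s_0),\qquad F(t)=e^{-Lt}\E_t^{\lambda(t)}(w).
\]
The map $\lambda\mapsto\E_t^\lambda(w)$ is Lipschitz on $[\lambda_0,\infty)$, uniformly in $t$. Together with \eqref{mono} for the constant $N/4$, this shows that $F(t)-Ct$ is nonincreasing for some $C$. We will prove that the lower right Dini derivative of $F$ is nonpositive everywhere. Then $F(t)\leq F(s_0)\leq e^{-Ls_0}\E_{s_0}(w)$, and letting $\lambda_0\to0$ gives (a).

Fix $s\in[s_0,T)$, and let $\lambda=\lambda(s)$, $z=(1-\lambda\Delta_s)^{-1}w$ and $p=-\Delta_sz$. Then $w=z+\lambda p$ and $\E_s^\lambda(w)=\E_s(z)+\lambda\|p\|_s^2$. For $t=s+\delta$ put
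\[
u(t)=P_{t,s}z,\qquad\xi=-\frac1\delta\int_s^tI_r\dot u\,dr,\qquad\mathcal D_t(y)=\E_s(y)-e^{-L\delta}\E_t(P_{t,s}y).
\]
By \eqref{bochner}, $\mathcal D_t$ is a quadratic form on $D(\E_s)$ with $0\leq\mathcal D_t\leq\E_s$, and
\begin{equation}\label{xi}
\|\xi\|^2\leq\frac1\delta\int_s^t\|\dot u\|_r^2\,dr\leq\frac N2e^{L\delta}\,\frac{\mathcal D_t(z)}\delta.
\end{equation}
We use $u(t)$ as a competitor in the definition of $F(t)$. Since $w-u(t)=\pi_t(\lambda I_sp+\delta\xi)$, this gives
\begin{equation}\label{dini}
e^{Ls}\,\frac{F(t)-F(s)}\delta\leq-\frac{\mathcal D_t(z)}\delta+\frac\lambda{\lambda+2\theta\delta}\Big(2\la I_sp,\xi\ra-2\theta\|p\|_s^2+\frac\delta\lambda\|\xi\|^2\Big).
\end{equation}
If $\mathcal D_t(z)/\delta$ is unbounded as $\delta\to0$, then by \eqref{xi} the right hand side tends to $-\infty$ along a sequence. Otherwise $\xi$ is bounded and $\mathcal D_t(z)\to0$. For $y\in D(\E_s)$ we then write
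\[
\la I_sy,\xi\ra=\frac1\delta\int_s^t\Big(e^{L(r-s)}\big(\E_s(y,z)-\mathcal D_r(y,z)\big)+\la P_{r,s}y-y,\dot u\ra_r\Big)\,dr.
\]
Here $|\mathcal D_r(y,z)|^2\leq\E_s(y)\mathcal D_r(z)\to0$, and the last term tends to zero by \eqref{rough} and \eqref{xi}. So $\la I_sy,\xi\ra\to\E_s(y,z)=\la y,p\ra_s$. By density, $\la I_sp,\xi\ra\to\|p\|_s^2$, and consequently $\liminf\|\xi\|\geq\|p\|_s$. In view of \eqref{xi}, the upper limit of the right hand side of \eqref{dini} is at most $(-\frac2N+2-2\theta)\|p\|_s^2=0$. This completes the proof.
\end{proof}

It suffices to verify (b) for $w$ in a form core. Indeed, applied to differences, \eqref{chain} and \eqref{bochner} show that $u(t)$ is Cauchy in $D(\E_t)$ and $\dot u$ is Cauchy in $L^2(dm_t\,dt)$ when the initial conditions converge in $D(\E_s)$, and $\Delta_t$ is closed.

\begin{proof}[Proof of Theorem \ref{thm_smooth}]
Let $N=\max\{\dim M,2\}$. Smooth solutions of the heat equation satisfy
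\begin{equation}\label{pointwise}
\begin{aligned}
(\partial_t-\Delta)|\nabla u|^2&=-2|\nabla^2u|^2-(\partial_tg+2\mathrm{Rc})(\nabla u,\nabla u)\\
&\leq-\tfrac2N(\Delta u)^2+2K|\nabla u|^2.
\end{aligned}
\end{equation}
Integrating against the nonincreasing measures $e^{-C_0t}\,d\mathrm{vol}_{g_t}$ gives (b) with $L=2K$. By Theorem \ref{thm_bochner}, we can apply Theorem \ref{thm_main} with $\alpha=1$. The heat flow of $u_0\in H^1$ is a regular solution, so it is the variational solution. Undoing the normalization turns \eqref{main1} and \eqref{main2} into \eqref{smooth1} and \eqref{smooth2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_KL}]
We use the following properties of singular Ricci flows, from the definition and from Propositions 5.5 and 5.16, Theorem 7.1, Corollary 7.7 and Appendix A of \cite{KL}.
\begin{enumerate}
\item On $\M_{\leq T}$, the scalar curvature is bounded below, proper and integrable. The time slices have finite volume.
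\item Outside a compact subset of $\M_{\leq T}$, we have $|\mathrm{Rm}|\leq CR$, $|\nabla R|\leq CR^{3/2}$ and $|\partial_tR|\leq CR^2$.
\item In each component of $\M_t$, the worldlines of all but finitely many points extend back to time $0$.
\item Each component of $\M_t$ has finitely many ends, and these consist of necks whose radii tend to zero.
\end{enumerate}
By (1) and the minimum principle, $Q:=1+C_0+R\geq1$.

Let $X=\M_0$. Let $m_t$ be $e^{-C_0t}$ times the volume measure of $\M_t$, pulled back to the set of points whose worldlines survive until time $t$. These measures decrease, and by (3) we can identify $L^2(m_t)$ with $L^2(\M_t)$. Let $\E_t(v)=\int|\nabla v|^2\,dm_t$ on $H^1(\M_t)$. Cutting off a bounded function across a neck of radius $r$ costs energy $O(r)$. So by (4), $C_c^\infty(\M_t)$ is a form core. In particular, $\E_t^\lambda(w)$ is an infimum over countably many functions in $C_c^\infty(\M)$, and hence is measurable in $t$. We will verify (b) with $N=3$ and $L=0$ for $w\in C_c^\infty(\M_s)$.

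Run the scheme on $[s,T+1]$ with initial condition $w$, and let $u$ be a weak limit. It is bounded, by Theorem \ref{thm_main}(i). Test the Euler-Lagrange equation with smooth functions that are compactly supported in a product chart of $\M$, and move the difference quotient onto the test function and the volume form, as in \cite[Section 4]{CGHS}. This shows that $u$ is a local weak solution of the heat equation with initial value $w$. By local parabolic regularity, $u$ is smooth on $\M_{[s,T]}$.

We claim that $|\nabla u|$ is bounded. By (1) and (2), a point where $Q$ is large has a backward parabolic neighborhood of size $cQ^{-1/2}$, truncated at time $s$, that is a product region on which the scalar curvature is comparable to $Q$. This neighborhood misses the support of $w$. So the local gradient estimate for bounded solutions gives $|\nabla u|\leq CQ^{1/2}$. Now $f=(1+|\nabla u|^2)^{1/2}$ satisfies $(\partial_t-\Delta)f\leq0$ by the identity in \eqref{pointwise}, while $(\partial_t-\Delta)Q=2|\mathrm{Rc}|^2\geq0$. Thus $f-\eps(Q+t)$ is a strict subsolution that tends to $-\infty$ outside compact subsets of $\M_{[s,T]}$. It attains its maximum at time $s$, and letting $\eps\to0$ proves the claim.

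Let $\chi=\zeta(Q/\Lambda)$, where $\zeta$ is a smooth cutoff function that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Then $\chi$ has compact support in $\M_{\leq T}$. For large $\Lambda$ we have $|\nabla\chi|^2+|\partial_t\chi|\leq CQ1_{\{Q\geq\Lambda\}}$, and by (1) the spacetime integral of this function tends to zero as $\Lambda\to\infty$. Multiplying the identity in \eqref{pointwise} by $\chi^2$ and integrating by parts, we get for $0<\eta<1$,
\[
\frac d{dt}\int\chi^2|\nabla u|^2\,dm_t+(2-\eta)\int\chi^2|\nabla^2u|^2\,dm_t\leq\int\Big(2|\partial_t\chi|+\frac4\eta|\nabla\chi|^2\Big)|\nabla u|^2\,dm_t.
\]
Integrate in time, and let first $\Lambda\to\infty$ and then $\eta\to0$. Since $(\Delta u)^2\leq3|\nabla^2u|^2$, this yields \eqref{bochner}. In particular, $\Delta u\in L^2(dm_t\,dt)$. Integrating the equation along worldlines shows that $u$ is a regular curve. As $C_c^\infty(\M_t)$ is a form core, $u(t)$ lies in the domain of $\Delta_t$ for almost every $t$. This proves (b), and the corollary follows from Theorems \ref{thm_bochner} and \ref{thm_main}.
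\end{proof}

\section{Sharpness}\label{sec_ex}

\begin{proof}[Proof of Theorem \ref{thm_sharp}(i)]
We work on $\mathbb R^2/(2\pi\mathbb Z)^2$. For the static flat metric, take $u_0=\cos(jx)$ and $h=j^{-2}$. Then $u^h(h)-u(h)=(\frac12-e^{-1})u_0$, whereas $h\E_0(u_0)=\|u_0\|_0^2$. This proves the first assertion.

Given $\theta\geq1$, let $\beta=1/(2\theta)$ and $b(t)=\beta/(1-t)$, and consider $g_t=b^{-1}dx^2+b\,dy^2$ for $t<1$. The volume form and the eigenfunctions do not depend on $t$. The nonzero eigenvalues $\omega=bj^2+k^2/b$, where $j,k\in\mathbb Z$, satisfy $\dot\omega\leq2\theta b^2j^2\leq2\theta\omega^2$. Hence $\omega^{-1}+2\theta t$ is nondecreasing, which is $(\mathrm E_{\theta,0})$. For $u_0=\cos x$, $h=1/n$ and $T=1-h$, we have $u(T)=h^\beta u_0$, while
\[
u^h(T)=\prod_{j=1}^{n-1}\frac j{j+\beta}\;u_0=\big(\Gamma(1+\beta)+o(1)\big)h^\beta u_0.
\]
Since $\Gamma(1+\beta)<1$, the squared error is comparable to $h^{2\beta}=h^\alpha$.
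\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sharp}(ii)]
Let $X_1,X_2,X_3$ be the left-invariant vector fields on $\mathrm{SO}(3)$ that generate the rotations about the axes $e_1,e_2,e_3$. A positive definite symmetric matrix $A$ with $\det A=1$ is the inverse of a left-invariant metric with Laplacian $\sum A^{ij}X_iX_j$. All these metrics have the same volume form. The functions $f_\xi(q)=\la q\xi,e_3\ra$, where $\xi\in\mathbb R^3$, satisfy $X_if_\xi=f_{e_i\times\xi}$. Hence $-\Delta$ acts on $\xi$ by the matrix $\operatorname{tr}A-A$.

Let $\eps=1/100$. For $t<\frac12$ set
\[
\tau=\tfrac12-t,\qquad\vartheta=\eps\log\frac1{2\tau},\qquad\nu=(\cos\vartheta,\sin\vartheta,0),\qquad A_t=\tau^{-2}\Pi+\tau(1-\Pi),
\]
where $\Pi$ is the orthogonal projection onto $\nu$. For $t\geq\frac12$ let $A_t$ be the identity. Then $-\Delta_t$ acts by $2\tau\Pi+(\tau^{-2}+\tau)(1-\Pi)$ before time $\frac12$, and by $2$ afterwards. We take $u_0=f_{e_1}$ and write $u^h(t)=f_{\xi^h(t)}$, so that $|\xi^h|\leq1$. The idea is that $\xi^h$ follows the rotating axis $\nu$ until the scheme steps over the time $\frac12$.

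Fix $t\in[\frac12,1]$, and let $t_1<\dots<t_\ell$ be the points of $t+h\mathbb Z$ in $(0,\frac12)$. Then $\tau_\ell=\sigma h$, where $\sigma=\sigma(t)\in(0,1]$ is $h$-periodic in $t$ and uniformly distributed on each period. Write $\xi_k=\xi^h(t_k)=c_k\nu_k+\eta_k$ with $\eta_k\perp\nu_k$, starting from $\xi_0=\nu_0=e_1$. We have $\delta_k:=|\nu_k-\nu_{k-1}|\leq\eps h/\tau_k$, and the scheme gives
\[
|\eta_k|\leq\frac{|\eta_{k-1}|+\delta_k}{1+h\tau_k^{-2}},\qquad c_k\geq c_{k-1}-2h\tau_k-\tfrac12\delta_k^2-|\eta_{k-1}|\delta_k.
\]
Since $\tau_k\leq\frac12$, we have $2\eps(\tau_k+h)+\eps h/\tau_k\leq2\eps\tau_k(1+h\tau_k^{-2})$. By induction, $|\eta_k|\leq2\eps\tau_k$.

Suppose that $\sigma\geq\frac14$. Then $\sum\frac12\delta_k^2\leq9\eps^2$, $\sum|\eta_{k-1}|\delta_k\leq10\eps^2$ and $\sum2h\tau_k\leq\frac14+h$. So $c_\ell\geq0.7$ for small $h$. Choose $h_j=1/n_j$ with $n_j=\lceil2e^{j\pi/\eps}\rceil$. Then $\vartheta(t_\ell)=j\pi+\eps\log(1/\sigma)+o(1)$, and therefore $(-1)^j\la\xi_\ell,e_1\ra\geq0.6$ for large $j$. If $\sigma<\frac14$, this quantity is still at least $-1$.

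The remaining steps multiply $\xi_\ell$ by $e^{1-2t}+O(h)$. Consequently,
\[
\liminf_{j\to\infty}\;(-1)^j\int_{1/2}^1e^{2t-1}\la\xi^{h_j}(t),e_1\ra\,dt\geq\frac12\Big(\frac34\cdot0.6-\frac14\Big)=0.1.
\]
Thus the even and the odd subsequence have no common weak limit point. By Theorem \ref{thm_main}(i), they give rise to two different variational solutions.

Finally, given $j$, modify $A_t$ on an interval $(\frac12-\delta,\frac12)$ so that the family becomes smooth, keeping $\det A_t=1$. This changes $u^{h_j}$ and $u^{h_{j+1}}$ only on a set of times whose measure tends to zero with $\delta$. For small $\delta$, their distance in $L^2(dm_t\,dt)$ therefore stays above a positive constant independent of $j$. So at least one of them is a definite distance away from the heat flow of the smooth family. Since $C_0=0$ and the initial data are the same for all $j$, this rules out a uniform rate.
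\end{proof}

\end{document}
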